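\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ques}[lem]{Question}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{defi}[lem]{Definition}
\newtheorem{claim}{Claim}[section]
\newenvironment{pf}[1]{\par\noindent\emph{\textbf{Proof of #1}.}}{\hfill$\square$\par\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Chromatic profiles near the chromatic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A problem of Erd\H{o}s and Simonovits asks for the chromatic profile $\delta_\chi(H,c)$, the minimum degree ratio above which large $H$-free graphs are $c$-colorable. By results of Brandt and Thomass\'e, Goddard and Lyle, and Nikiforov, the profile of $K_r$ equals its limit $\lambda_r=\frac{2r-5}{2r-3}$ for all $c\ge r+1$. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris conjectured that every $r$-chromatic graph $H$ with chromatic threshold $\lambda_r$ behaves in the same way: $H$-free graphs with minimum degree greater than $\lambda_rn$ should have bounded chromatic number. We disprove this conjecture for every $r\ge3$. We show instead that $\delta_\chi(H,c)=\lambda_r+O(1/c)$ for every such $H$, and that this rate is best possible. Each such $H$ lies in the join of a forest $F$ and a complete $(r-2)$-partite graph with parts of size $s\ge2$, and for these joins we prove a trichotomy. The gap $\delta_\chi(H,c)-\lambda_r$ is eventually zero if $F$ is a matching, it is positive but $o(1/c)$ if $F$ is any other star forest, and it is $\Theta(1/c)$ otherwise. When $F$ is the path on four vertices, the gap is $(1+o(1))/((2r-3)^2c)$. In particular the conjecture holds for graphs with a color-critical edge, but fails for the wheel on five vertices.
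\end{abstract}

\section{Introduction}
We write $|G|$, $e(G)$, $\delta(G)$ and $\chi(G)$ for the number of vertices, the number of edges, the minimum degree and the chromatic number of a graph $G$. A graph is {\em $H$-free} if it has no subgraph isomorphic to $H$. Let $P_t$ be the path on $t$ vertices, and let $K_t(s)$ be the complete $t$-partite graph with parts of size $s$. The {\em join} $G\vee G'$ consists of disjoint copies of $G$ and $G'$ and all edges between them. A {\em matching} is a $P_3$-free forest and a {\em star forest} is a $P_4$-free forest.

Forbidding a graph with a cycle does not bound the chromatic number, but it does so once the minimum degree is large. For example, Andr\'asfai, Erd\H{o}s and S\'os \cite{AES} proved that a $K_r$-free graph $G$ with $\delta(G)>\frac{3r-7}{3r-4}|G|$ is $(r-1)$-colorable. The general relation between the two parameters is recorded by the following function.

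\begin{defi}
For an integer $c\ge2$, the chromatic profile $\delta_\chi(H,c)$ is the infimum of all $\alpha$ such that every sufficiently large $H$-free graph $G$ with $\delta(G)\ge\alpha|G|$ is $c$-colorable. The chromatic threshold of $H$ is $\delta_\chi(H)=\lim_{c\to\infty}\delta_\chi(H,c)$.
\end{defi}

\begin{ques}[Erd\H{o}s and Simonovits \cite{ES}]\label{q}
Given $H$, how does $\delta_\chi(H,c)$ depend on $c$?
\end{ques}

Much of the work on this question concerns $c=\chi(H)-1$; see \cite{HHMLZ,NWX} for recent examples. Few profiles are known for larger $c$. H\"aggkvist \cite{Hag} and Jin \cite{Jin} obtained $\delta_\chi(K_3,3)=\frac{10}{29}$. Thomassen \cite{Tho} proved that $\delta_\chi(K_3)=\frac13$, and Brandt and Thomass\'e \cite{BT} showed that this limit is already reached at $c=4$. Goddard and Lyle \cite{GL} and Nikiforov \cite{Nik} deduced that
$$\delta_\chi(K_r,c)=\lambda_r:=\frac{2r-5}{2r-3}\qquad\text{for all } c\ge r+1.$$
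For odd cycles, Yan, Peng and Yuan \cite{YPY} proved that $\delta_\chi(C_{2k+1},c)=\frac1{2c+2}$ when $c\ge3$ and $k\ge3c+4$. For a fixed cycle, this covers finitely many values of $c$. We study the opposite range, in which $H$ is fixed and $c$ grows. Here the limit is known for every graph.

\begin{thm}[Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM}]\label{abgkm}
If $\chi(H)=r\ge3$, then $\delta_\chi(H)\in\{\frac{r-3}{r-2},\lambda_r,\frac{r-2}{r-1}\}$. Moreover, $\delta_\chi(H)\le\lambda_r$ if and only if $H\subseteq F\vee K_{r-2}(s)$ for some forest $F$ and some $s$.
\end{thm}

If the limit is $\frac{r-2}{r-1}$, then the profile is constant by the Erd\H{o}s--Stone theorem. For the middle value, the proof in \cite{ABGKM} uses the regularity lemma, and it bounds the chromatic number at minimum degree $(\lambda_r+\eps)n$ by a tower-type function of $1/\eps$. Its authors conjectured that, as for cliques, there is no dependence on $\eps$ at all.

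\begin{conj}[{\cite[Conjecture 43]{ABGKM}}]\label{conj}
If $\chi(H)=r$ and $\delta_\chi(H)=\lambda_r$, then there is a constant $C(H)$ such that every $H$-free graph $G$ with $\delta(G)>\lambda_r|G|$ satisfies $\chi(G)\le C(H)$.
\end{conj}

Kim, Liu, Shangguan, Wang, Wu and Xue \cite{KLSWWX} proved a stability theorem for these graphs $H$. It says that an $H$-free graph with minimum degree $(\lambda_r-o(1))n$ and unbounded chromatic number agrees with the extremal example for $K_r$ up to $o(n^2)$ edges. We show that the remaining edges can behave differently, and that Conjecture \ref{conj} is false.

\section{Main results and essence of the proof}
Note that $\delta_\chi(H',c)\le\delta_\chi(H,c)$ whenever $H'\subseteq H$. By Theorem \ref{abgkm}, the hardest cases of Conjecture \ref{conj} are therefore the joins $F\vee K_{r-2}(s)$, where $F$ is a forest with at least one edge. These contain $K_r$, so their chromatic threshold is exactly $\lambda_r$. We decide the conjecture for all of them with $s\ge2$.

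\begin{thm}\label{main}
Let $r\ge3$ and $s\ge2$, let $F$ be a forest with at least one edge, and let $H=F\vee K_{r-2}(s)$.

(i) If $F$ is a matching, then there is a constant $C$ such that every $H$-free graph $G$ with $\delta(G)\ge\lambda_r|G|$ is $C$-colorable. Thus $\delta_\chi(H,c)=\lambda_r$ for all $c\ge C$.

(ii) If $F$ contains $P_3$ but not $P_4$, then $\delta_\chi(H,c)>\lambda_r$ for every $c$, and $\delta_\chi(H,c)=\lambda_r+o(1/c)$.

(iii) If $F$ contains $P_4$, then $\delta_\chi(H,c)=\lambda_r+\Theta(1/c)$.
\end{thm}

For the smallest forest in (iii) we also find the leading constant. As far as we know, no profile that is not eventually constant had been determined asymptotically before.

\begin{thm}\label{main2}
Let $r\ge3$, $s\ge2$ and $H=P_4\vee K_{r-2}(s)$. Then
$$\delta_\chi(H,c)=\lambda_r+\frac{1+o(1)}{(2r-3)^2c}\qquad\text{as } c\to\infty.$$
Moreover, $\delta_\chi(H,c)\ge\lambda_r+\frac{1}{(2r-3)((2r-3)c+r-1)}$ for every $c\ge2$.
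\end{thm}

For instance, the octahedron with one edge deleted has profile $\frac13+\frac{1+o(1)}{9c}$. Theorems \ref{abgkm} and \ref{main} give the following corollaries.

\begin{cor}
For every $r\ge3$, Conjecture \ref{conj} fails for the complete $r$-partite graph $K_{1,2,\dots,2}=P_3\vee K_{r-2}(2)$.
\end{cor}

\begin{cor}
If $\chi(H)=r\ge3$ and $\delta_\chi(H)=\lambda_r$, then $\delta_\chi(H,c)=\lambda_r+O(1/c)$. If in addition $\chi(H-e)<r$ for some edge $e$, then Conjecture \ref{conj} holds for $H$.
\end{cor}

For the last statement, take $F$ to be an edge together with isolated vertices. Our proofs are built around the following notion.

\begin{defi}
An $(F,p)$-cover of a graph $X$ is a random set $U\subseteq V(X)$ such that $X[U]$ is always $F$-free and $\mathbb P(x\in U)\ge p$ for every vertex $x$.
\end{defi}

Hajnal's example for $\delta_\chi(K_3)\ge\frac13$ (see \cite{ES}) comes from graphs of large chromatic number with a $(K_2,p)$-cover, where $p$ is just below $\frac12$. To exceed $\lambda_r$ we need $p>\frac12$, which is impossible for $K_2$. The odd graphs have $(P_3,p)$-covers with $p>\frac12$, as follows from an observation of Lehner and Verret \cite{LV}, but they are $3$-colorable. Our task is to keep such a surplus while making the chromatic number large. For $P_4$ we combine Zykov's construction \cite{Zyk} with concentration of measure, used as an approximate Ramsey theorem in the manner of Gromov and Milman \cite{GM}. For $P_3$ we use the Borsuk--Ulam theorem, a local form of Ramsey's theorem and random sparsification.

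The upper bounds reverse Hajnal's construction. We refine the stability theorem to an inequality with no $o(n)$ error term. It shows that the highly chromatic part of $G$ carries something close to an $(F,p)$-cover, with $p-\frac12$ at least proportional to the excess in the minimum degree.

For $S\subseteq V(G)$, let $d_S(v)$ be the number of neighbors of $v$ in $S$. We say that $v$ {\em misses} every vertex not adjacent to it, including itself. Let $[t]=\{1,\dots,t\}$.

\section{Proofs of Theorems \ref{main} and \ref{main2}}
Lemmas \ref{hajnal}--\ref{p3} give the lower bounds, and the remaining lemmas give the upper bounds.

\begin{lem}\label{hajnal}
Let $P\in\{P_3,P_4\}$, $r\ge3$ and $0<p\le1$. If some triangle-free graph $X$ with $\chi(X)>c$ has a $(P,p)$-cover, then
$$\delta_\chi(P\vee K_{r-2}(2),c)\ge1-\frac1{r-2+p}.$$
\end{lem}
\begin{pf}{Lemma \ref{hajnal}}
Let $U$ be the cover and let $m$ be large. Add to $X$ a complete bipartite graph with parts $Y$ and $W$, where $|Y|=m$ and $|W|=\lceil pm\rceil$. Join each $y\in Y$ to a possible value $U_y$ of $U$, using each value $S$ for $\mathbb P(U=S)m+O(1)$ vertices. Call this graph $G_0$, and let $G=G_0\vee K_{r-3}(m)$. Then $\chi(G)>c$ and $|G|=(r-2+p)m+O(1)$, and every vertex misses at most $m+O(1)$ vertices. It remains to show that $G$ is $P\vee K_{r-2}(2)$-free.

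Every triangle of $G_0$ has a vertex in $Y$, and the neighborhood in $G_0$ of such a vertex is $P$-free. On the other hand, $P\vee K_1(2)$ has a triangle in which all three vertices have $P$ in their neighborhoods. (For $P_3$ take any triangle, and for $P_4$ take one through the middle edge.) So $G_0$ is $P\vee K_1(2)$-free.

By induction, it now suffices to check that deleting an independent set $I$ from $P\vee K_{j+1}(2)$ leaves a copy of $P\vee K_j(2)$. This is clear if $I$ lies in a part of $K_{j+1}(2)$. Otherwise $I\subseteq V(P)$ and $|I|\le2$, and the rest of $P$ together with one part contains $K_{|P|-2,2}\supseteq P$.
\end{pf}

The next lemma is already enough to disprove Conjecture \ref{conj}.

\begin{lem}\label{p4}
For every $c\ge2$ and $p<\frac{c+1}{2c+1}$, some triangle-free graph $X$ with $\chi(X)>c$ has a $(P_4,p)$-cover.
\end{lem}
\begin{pf}{Lemma \ref{p4}}
Let $Q=\{0,\pm1,\dots,\pm c\}$. For $i\in[c]$, define a permutation $\sigma_i$ of $Q$ by
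$$\sigma_i(i)=0,\qquad\sigma_i(0)=-i,\qquad\sigma_i(q)=-q\ \text{ for } q\ne0,i.$$
It has no fixed point, and $q$ and $\sigma_i(q)$ are both nonnegative only if $q=i$. Let $\sigma_i$ act coordinatewise on words in $Q^N$. Fix $0<\zeta<\frac13$ with $(2c+1)\zeta\le\frac{c+1}{2c+1}-p$, and let $N$ be large. Call a word {\em typical} if every symbol has frequency within $\zeta$ of $\frac1{2c+1}$. Call two words {\em close} if they differ in at most $\zeta N$ coordinates.

We build $X$ from levels $L_1,\dots,L_{c+1}$, and each vertex $x$ carries a typical word $a(x)$. Level $L_j$ has one vertex $x$ for each typical word $a$ and each tuple $(x_1,\dots,x_{j-1})\in L_1\times\dots\times L_{j-1}$ such that $a(x_i)$ is close to $\sigma_i(a)$ for all $i<j$. We put $a(x)=a$ and join $x$ to each $x_i$, which we call its {\em $i$th parent}.

Suppose that $x$ forms a triangle with its parents $x_i$ and $x_j$, where $i<j$. Then $a(x_i)$ is close to both $\sigma_i(a(x))$ and $\sigma_i(a(x_j))$, and $a(x_j)$ is close to $\sigma_j(a(x))$. Hence $a(x)$ and $\sigma_j(a(x))$ differ in at most $3\zeta N<N$ coordinates, which is impossible. So $X$ is triangle-free.

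Choose $t\in[N]$ uniformly at random. Put $x$ in $U$ if $a(x)_t\ge0$ and $a(x_i)_t=\sigma_i(a(x)_t)$ for every parent $x_i$ of $x$. Then $\mathbb P(x\in U)\ge\frac{c+1}{2c+1}-(c+1)\zeta-c\zeta\ge p$. Every edge of $X[U]$ joins a vertex whose $t$th symbol is some $i>0$ to its $i$th parent, whose $t$th symbol is $0$. Thus every edge of $X[U]$ has an end of degree one, and $X[U]$ is $P_4$-free.

Suppose that $X$ has a proper $c$-coloring. We find distinct colors $k_1,\dots,k_{c+1}$, which is absurd. Along with them we find sets $B_j\subseteq Q^N$ of density at least $\frac1{2c}$ such that each word of $B_j$ is carried by a vertex of $L_j$ with color $k_j$. Assume this has been done for all $i<j$. By the bounded differences inequality \cite{McD}, the proportion of words close to no word of $B_i$ is at most $2ce^{-\zeta^2N}$. So at least half of all words $a$ are typical and have $\sigma_i(a)$ close to a word of $B_i$ for every $i<j$. Each such $a$ is carried by a vertex of $L_j$ whose parents have colors $k_1,\dots,k_{j-1}$, and this vertex has some other color. The pigeonhole principle gives $k_j$ and $B_j$.
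\end{pf}

The stars in this construction are very large. To reduce them to single edges, we first build a graph in which every $c$-coloring has so many monochromatic edges that almost all edges can be discarded.

\begin{lem}\label{host}
Let $c\ge2$. For infinitely many $N$ there are a finite graph $Z$, a probability space divided into $2cN$ blocks of equal measure, an event $A_z$ of measure greater than $\frac12$ for each vertex $z$, and a pair $b(e)$ of blocks for each edge $e$, with the following properties.

(a) For each edge $e=zz'$, the event $A_z\cap A_{z'}$ lies in the two blocks of $b(e)$.

(b) For each vertex $z$, any given block belongs to $b(e)$ for at most $N^{1.2}$ edges $e$ at $z$.

(c) Every $c$-coloring of $V(Z)$ has a nonempty monochromatic set $B$ with $\delta(Z[B])\ge N^{1.8}$.
\end{lem}
\begin{pf}{Lemma \ref{host}}
Put $D=17^c$, $T=11c$ and $K=100c^2DT$. A further constant $h=h(c)$ will be chosen in Claim \ref{ramsey}. Let $2N=m^K$ for a large even $m$, and let $\theta=N^{-2}$. Implicit constants depend only on $c$.

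\medskip\noindent\textbf{Step 1. A Borsuk graph.}
Let $V(\Gamma)$ be a maximal $\theta$-separated subset of the unit sphere $S^{c-1}\subseteq\mathbb R^c$, and join $x$ to $x'$ if $\|x+x'\|\le2\theta$. Then $|\Gamma|=O(N^{2c})$, and $\Gamma$ has bounded degree. By the Borsuk--Ulam theorem \cite{Mat}, if $c$ closed sets cover $S^{c-1}$, then one of them contains antipodal points. Applying this to the closed $\theta$-neighborhoods of the color classes gives $\chi(\Gamma)>c$.

Let $\rho(x,v)=\min\{\|x-v\|,\|x+v\|\}$. Fix a maximal set of points of the sphere, called {\em centers}, with pairwise $\rho$-distances at least $K\theta$. For $x\in V(\Gamma)$ and a center $v$, put
$$\ell(x,v)=\lfloor\rho(x,v)/(2\theta)\rfloor.$$
This number changes by at most one along an edge of $\Gamma$. Say that $v$ is {\em active} at $x$ if $\ell(x,v)<4K$. Comparing volumes shows that at most $D$ centers are active at each vertex, and that each center is active at $O(1)$ vertices.

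The blocks will be indexed by $\mathcal B=[c]\times\{\pm1\}\times[N]$. The first two coordinates of $b\in\mathcal B$ are its {\em direction} $i(b)$ and its {\em sign} $\eps(b)$. A {\em slot} is a triple $g=(v,i,\eps)$ consisting of a center, a direction and a sign, and it is active wherever $v$ is. Greedily give each slot $g$ a set $R_g$ of $h$ blocks of its direction and sign, so that distinct slots with centers at $\rho$-distance at most $20K\theta$ receive disjoint sets. In particular, for any edge of $\Gamma$, all slots active at one of its ends have disjoint sets.

For $x\in V(\Gamma)$, choose a slot $g(x)=(v,i,\eps)$ with $\rho(x,v)<K\theta$ and $\eps x_i\ge c^{-1/2}$. If $xx'$ is an edge, then $g(x)\ne g(x')$, and the centers of these two slots have $\ell\le K$ at both $x$ and $x'$.

\medskip\noindent\textbf{Step 2. Events of measure greater than one half.}
We define a graph $\Gamma'$. A vertex $y$ {\em over} $x$ consists of $x$ and a set $S_g\subseteq R_g$ for each slot $g$ active at $x$. Here $|S_{g(x)}|=T+1$, and the other sets have size $T$. Join $y=(x,(S_g))$ to $y'=(x',(S'_g))$ if $xx'\in E(\Gamma)$,
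$$S'_{g(x)}\subset S_{g(x)},\qquad S_{g(x')}\subset S'_{g(x')},$$
and $S_g=S'_g$ for all other slots active at both $x$ and $x'$. Let $b(yy')$ consist of the block in $S_{g(x)}\setminus S'_{g(x)}$ and the block in $S'_{g(x')}\setminus S_{g(x')}$. The graph $\Gamma'$ also has $O(N^{2c})$ vertices and bounded degree.

Let $\varphi(\ell)$ equal $1$ for $\ell\le2K$ and $-1$ for $\ell\ge3K$, and let it be linear in between. The {\em state} of $y$ is the function $\sigma_y:\mathcal B\to[-1,1]$ given by
$$\sigma_y(b)=\begin{cases}\eps(b)\,\varphi(\ell(x,v))&\text{if } b\in S_g \text{ for a slot } g \text{ with center } v,\\ -\eps(b)&\text{otherwise.}\end{cases}$$
Call a block of the first kind {\em exposed} at $y$ if $2K\le\ell(x,v)\le3K$. At most $2cDT$ blocks are exposed. Along an edge $yy'$, the state switches between $1$ and $-1$ on each block of $b(yy')$. Any other block on which it changes is exposed at both ends, and there it changes by $2/K$.

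Give $\Omega=\mathcal B\times S^{c-1}\times[-1,1]$ the uniform measure, and consider the event
\begin{equation}\label{event}
\{(b,u,t):\ u_{i(b)}\,\langle x,u\rangle\,(\sigma_y(b)-t)>0\}.
\end{equation}
The sign of $u_i\langle x,u\rangle$ has mean $\frac2\pi\arcsin x_i$, and the sign of $\sigma_y(b)-t$ has mean $\sigma_y(b)$. So the measure of (\ref{event}) is
$$\frac12+\frac1{2\pi cN}\sum_b\sigma_y(b)\arcsin x_{i(b)}\ \ge\ \frac12+\frac1{\pi c^{3/2}N}.$$
Indeed, blocks of opposite signs cancel in the sum, except that the additional block of $S_{g(x)}$ raises it by at least $2c^{-1/2}$. Obtain $A_y$ from (\ref{event}) by removing all points with $|\langle x,u\rangle|\le2\theta$, and all points with $b$ exposed and $|\sigma_y(b)-t|\le2/K$. We lose at most $O(N^{-2})+\frac{2DT}{KN}$, so $A_y$ still has measure greater than $\frac12$.

Let $yy'$ be an edge, and let $(b,u,t)\in A_y$ with $b\notin b(yy')$. On passing from $y$ to $y'$, the second factor in (\ref{event}) changes sign and the other two do not. Hence $A_y\cap A_{y'}$ lies in the blocks of $b(yy')$.

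\medskip\noindent\textbf{Step 3. The graph $Z$.}
We now permute the blocks, and let a vertex learn the positions of its exposed blocks only gradually. Let $\Pi$ be the group of permutations of $\mathcal B$ that preserve directions, but not necessarily signs. It acts on $\Omega$. Give the $2N$ blocks of each direction distinct {\em addresses} in $[m]^K$. Put
$$\psi(\ell)=\max\{0,\ \min\{\ell-K,\ K,\ 4K-\ell\}\}.$$
For $y=(x,(S_g))$ and $\pi\in\Pi$, the {\em view} $[y,\pi]$ consists of the following data:
\begin{itemize}
\item the vertex $y$ and the permuted state $\sigma_y\circ\pi^{-1}$;
\item for each active slot $g$, with center $v$ say, and each $b\in S_g$, the first $\psi(\ell(x,v))$ digits of the address of $\pi(b)$.
\end{itemize}
The vertices of $Z$ are the views. Its edges are the pairs $e=[y,\pi][y',\pi]$ with $yy'\in E(\Gamma')$ and $\pi\in\Pi$. A view contains the full address of $\pi(b)$ for every exposed $b$, so $A_{[y,\pi]}=\pi(A_y)$ is well defined. So is $b(e)=\pi(b(yy'))$, since it is the set of blocks on which the two permuted states differ by $2$. Property (a) follows from Step 2.

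Given a view of $y$, an edge $e$ at it is determined by $y'$, the pair $b(e)$ and at most $2cDT$ new digits. This is because $\psi$ changes by at most one along an edge, and the slots $g(x)$ and $g(x')$ carry no digits at either end. If one block of $b(e)$ is prescribed, there are $O(Nm^{2cDT})=O(N^{1.01})$ choices. This proves (b).

\medskip\noindent\textbf{Step 4. Colorings of $Z$.}
Suppose that a $c$-coloring violates (c). Then $V(Z)$ can be ordered so that each vertex has fewer than $N^{1.8}$ later neighbors of its own color. A {\em fan} in $\Gamma'$ consists of a vertex $y$ and neighbors $y_1,\dots,y_T$ of $y$, all over the same vertex of $\Gamma$, such that the pairs $b(yy_j)$ are disjoint. It is {\em bad} for $\pi$ if every $[y_j,\pi]$ is later than $[y,\pi]$ and has the same color.

\begin{claim}\label{nofan}
For some $\pi\in\Pi$ no fan is bad.
\end{claim}
\begin{pf}{Claim \ref{nofan}}
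Fix a fan and choose $\pi$ uniformly at random. Fix $j\in[T]$. Let $E$ consist of the blocks that carry a digit at one of $y,y_1,\dots,y_T$, together with the blocks of $b(yy_1),\dots,b(yy_{j-1})$. Then $|E|=O(1)$, and $E$ is disjoint from $b(yy_j)$. Condition on $\sigma_y\circ\pi^{-1}$ and on the restriction of $\pi$ to $E$. This determines the views of $y,y_1,\dots,y_{j-1}$.

Now $\pi$ is uniform on a coset of the subgroup of $\Pi$ that preserves $\sigma_y$ and fixes $E$ pointwise. Each block of $b(yy_j)$ shares its direction and its value under $\sigma_y$ with $N-O(1)$ blocks. So $\pi(b(yy_j))$ is uniform on a set of at least $N^2/3$ pairs, and distinct pairs give distinct views $[y_j,\pi]$. Hence $[y_j,\pi]$ is a later neighbor of $[y,\pi]$ of the same color with conditional probability at most $3N^{-0.2}$.

It follows that the fan is bad with probability $O(N^{-T/5})$. There are $O(N^{2c})$ fans, and $T/5>2c$.
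\end{pf}

Fix this $\pi$, and give each $y\in V(\Gamma')$ the color of $[y,\pi]$.

\begin{claim}\label{ramsey}
If $h$ is large in terms of $c$, then there are sets $R'_g\subseteq R_g$ of size $2T+1$ such that, for each $x$, all vertices over $x$ with $S_g\subseteq R'_g$ for every active $g$ have the same color.
\end{claim}
\begin{pf}{Claim \ref{ramsey}}
The product Ramsey theorem \cite{GRS} gives a function $f$, depending only on $c$, with the following property. If the at most $2cD$ slots active at $x$ have sets of size $f(k)$, then these can be shrunk to size $k$ so that the remaining vertices over $x$ have one color. Split $V(\Gamma)$ into $J$ classes so that no center is active at two vertices of one class. We can take $J$ to depend only on $c$ and $K$. The vertices in one class can be treated simultaneously, and later shrinking does no harm. So it suffices to obtain $h$ by applying $f$ to $2T+1$ a total of $J$ times.
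\end{pf}

Claim \ref{ramsey} defines a $c$-coloring of $\Gamma$, which has a monochromatic edge $xx'$. Fix a $T$-subset of $R'_g$ for each slot $g\ne g(x),g(x')$. Let $\mathcal Y$ be the set of vertices over $x$ or $x'$ that use these subsets and whose other two sets lie in $R'_{g(x)}$ and $R'_{g(x')}$. All of $\mathcal Y$ has one color. From a vertex of $\mathcal Y$ we reach a neighbor in $\mathcal Y$ by deleting any of $T+1$ blocks from one of these two sets and adding any of $T+1$ blocks to the other. So every $y\in\mathcal Y$ is the first vertex of a fan inside $\mathcal Y$. If $y$ has the earliest view, then this fan is bad, contrary to the choice of $\pi$. This proves (c).
\end{pf}

\begin{lem}\label{p3}
For every $c\ge2$, some triangle-free graph $X$ with $\chi(X)>c$ has a $(P_3,p)$-cover with $p>\frac12$.
\end{lem}
\begin{pf}{Lemma \ref{p3}}
Fix $Z$ from Lemma \ref{host} with $N$ large, and let $M\to\infty$ through multiples of $c$. Replace each vertex $z$ by a set $V_z$ of $M$ vertices and each edge by a complete bipartite graph. The new vertices and edges inherit their events and pairs of blocks. Select each new edge independently with probability $q=N^{-1.5}/M$. Two edges {\em conflict} if they share a vertex and their pairs share a block. Let $X$ consist of the selected edges that conflict with no other selected edge.

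For a random point $\omega$, let $U$ be the set of vertices whose events contain $\omega$. By (a), two adjacent edges of $X[U]$ would conflict. So $U$ is a $(P_3,p)$-cover with $p>\frac12$. Also $X$ is triangle-free, since three events of measure greater than $\frac12$ cannot have pairwise intersections of measure at most $\frac1{cN}$.

By (b), an edge conflicts with at most $4N^{1.2}M$ others. Fix $zz'\in E(Z)$, and count the ordered conflicting pairs of selected edges whose first edge lies between $V_z$ and $V_{z'}$. This count has mean at most $4N^{-0.3}qM^2$ and variance $O_N(M)$. By Chebyshev's inequality, with high probability at most $5N^{-0.3}qM^2$ selected edges are discarded over each edge of $Z$.

Now let $B\subseteq V(Z)$ be nonempty with $\delta(Z[B])\ge N^{1.8}$, and choose sets $I_z\subseteq V_z$ of size $M/c$ for $z\in B$. The number of selected edges inside $I=\bigcup I_z$ is binomial with mean
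$$\mu=e(Z[B])\,qM^2/c^2\ge|B|MN^{0.3}/(2c^2).$$
By Chernoff's bound, it is less than $\mu/2$ with probability at most $e^{-\mu/8}$. For each $B$ there are at most $2^{M|B|}$ choices of $I$. So with high probability every such $I$ spans at least $\mu/2$ selected edges, and at most $5c^2N^{-0.3}\mu<\mu/2$ of them are discarded. Fix such an outcome. Given a $c$-coloring of $X$, color each $z$ with a most frequent color in $V_z$. By (c), some set $I$ as above is monochromatic. Hence $\chi(X)>c$.
\end{pf}

We turn to the upper bounds. From now on $H=F\vee K_{r-2}(s)$, where $F$ is a forest without isolated vertices, and
$$\beta=\frac1{2r-3}.$$
In an $n$-vertex graph with minimum degree at least $\lambda_rn$, each vertex misses at most $2\beta n$ vertices. The next lemma is essentially \cite[Lemmas 9 and 10]{ABGKM}.

\begin{lem}\label{heavy}
For every $\xi>0$ there is a constant $C$ such that the following holds for every $H$-free graph $G$ on $n\ge C$ vertices.

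(i) At most $C$ vertices lie in $\xi n^{r-1}$ or more copies of $K_r$.

(ii) The edges that lie in $\xi n^{r-2}$ or more copies of $K_r$ form a $C$-degenerate graph. If $F$ is a matching, then they can be covered by $C$ vertices.
\end{lem}
\begin{pf}{Lemma \ref{heavy}}
A graph with $\Omega(n^j)$ copies of $K_j$ has $\Omega(n^{jt})$ copies of $K_j(t)$ (see \cite[Lemma 8]{ABGKM}). By averaging, there is $\xi'>0$ such that, in any set of vertices as in (i), a proportion $\xi'$ is completely joined to one copy of $K_{r-1}(|H|)$. Since $H\subseteq K_r(|H|)$, this proves (i). Similarly, in any set $E$ of edges as in (ii), at least $\xi'|E|$ edges are completely joined to one copy of $K_{r-2}(s)$. These edges form an $F$-free graph, so $\xi'|E|\le|F|\,|V(E)|$. If $E$ and $F$ are both matchings, then even $\xi'|E|\le|F|$. This proves (ii).
\end{pf}

The following is a form of the stability theorem of \cite{KLSWWX}. We include a proof, which follows \cite[Section 3]{ABGKM}.

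\begin{lem}\label{stability}
For every $\eta_0>0$ there is a constant $C$ such that every $H$-free graph $G$ on $n$ vertices with $\delta(G)\ge\lambda_rn$ and $\chi(G)>C$ has $r-2$ disjoint vertex sets, each of size $(2\beta\pm\eta_0)n$ and spanning at most $\eta_0n^2$ edges.
\end{lem}
\begin{pf}{Lemma \ref{stability}}
Take $d\ll\eta_0$. Apply the minimum degree form of the regularity lemma (see \cite[Section 2]{ABGKM}) with density parameter $d$ and a much smaller regularity parameter. We obtain clusters $V_1,\dots,V_k$, where $k\ge1/d$ is bounded, and a reduced graph $R$ with $\delta(R)\ge(\lambda_r-2d)k$. For $I\subseteq[k]$, let $X_I$ be the set of vertices $v$ with $\{j:d_{V_j}(v)\ge d|V_j|\}=I$. Fix $I$ with $\chi(G[X_I])>C/2^k$.

If $R[I]$ contained $K_{r-1}$, then by the counting lemma every vertex of $X_I$ would lie in $\Omega(n^{r-1})$ copies of $K_r$. This contradicts Lemma \ref{heavy}(i) when $C$ is large.

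Each vertex of $X_I$ has at least $(\lambda_r-2d)n$ neighbors in $\bigcup_{j\in I}V_j$. If $|I|\le((2r-4)\beta-5d)k$, then any two vertices of $X_I$ have at least $((2r-6)\beta+d)n$ common neighbors. Every edge of $G[X_I]$ then extends greedily to $K_r$ with at least $dn$ choices at each step. This contradicts Lemma \ref{heavy}(ii).

So $R[I]$ is $K_{r-1}$-free and has more than $((2r-4)\beta-5d)k$ vertices, each of which misses at most $(2\beta+2d)k$ vertices. It is therefore $(r-2)$-colorable, trivially if $r=3$ and by the Andr\'asfai--Erd\H{o}s--S\'os theorem if $r\ge4$. Every color class has at most $(2\beta+2d)k$ clusters, and hence at least $(2\beta-O(d))k$. The union of the clusters in a class spans $O(d)n^2$ edges.
\end{pf}

We now sharpen this description. It is essential below that $C$ does not depend on $\eps$.

\begin{lem}\label{structure}
Let $0<\gamma\le\beta/(100|H|)$. There is $C=C(H,\gamma)$ with the following property. Let $\eps\ge0$, and let $G$ be an $H$-free graph on $n$ vertices with $\delta(G)\ge(\lambda_r+\eps)n$ and $\chi(G)>C$. Then there are disjoint vertex sets $X_1,\dots,X_{r-2},Y_1,\dots,Y_{r-2}$ with $|X_i|\le|Y_i|$, triangle-free spanning subgraphs $L_i$ of $G[X_i]$, and a $C$-degenerate spanning subgraph $G^*$ of $G$, such that the following holds with $X=\bigcup X_i$.

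(i) We have $\chi(G-X)\le C$, and every edge of $G[X]$ belongs to $G^*$ or to some $L_i$. If $F$ is a matching, then $G^*$ has no edges.

(ii) No copy of $F$ in $L_i$ has $s$ common neighbors in $Y_i$.

(iii) Every $x\in X_i$ satisfies $d_{Y_i}(x)\le(\beta+2\gamma)n$ and
$$2d_{Y_i}(x)-|Y_i|\ge(2r-3)\eps n-2d_{G^*}(x).$$
\end{lem}
\begin{pf}{Lemma \ref{structure}}
Here $O(1)$ denotes a quantity bounded in terms of $H$ and $\gamma$. Note that $n\ge\chi(G)$ is large. Put $\eta=\gamma/(4r)$ and take $\eta_0\ll\eta$. Call an edge {\em heavy} if it lies in at least $(\gamma n/2)^{r-2}$ copies of $K_r$.

The sets from Lemma \ref{stability} and the set of remaining vertices partition $V(G)$ into $r-1$ parts. Since each vertex misses at most $2\beta n$ vertices, only $O(\eta_0)n^2$ pairs from different parts are non-adjacent. So a vertex with at least $\eta n/2$ neighbors in every part lies in $\Omega(n^{r-1})$ copies of $K_r$. Let $B$ be the set of these vertices. If $F$ is a matching, add to $B$ a smallest vertex cover of the heavy edges. Let $G^*$ consist of the heavy edges of $G-B$. By Lemma \ref{heavy}, $|B|=O(1)$ and $G^*$ is $O(1)$-degenerate.

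Assign every vertex outside $B$ to a part in which it has fewer than $\eta n/2$ neighbors. A vertex that changes its part misses most of the new part, so only $O(\eta_0)n$ vertices do so. We obtain a partition $V(G)\setminus B=Y_1\cup\dots\cup Y_{r-2}\cup W$ with
$$|Y_i|=(2\beta\pm\eta)n,\qquad|W|=(\beta\pm(r-1)\eta)n,$$
in which each vertex has at most $\eta n$ neighbors in its own part. Hence each vertex of $Y_i$ misses at most $2\eta n$ vertices outside $Y_i$. For $w\in W$, put $m_i(w)=|Y_i|-d_{Y_i}(w)$ and $m(w)=\sum_im_i(w)$. Then
\begin{equation}\label{mw}
m(w)\le(\beta+r\eta)n.
\end{equation}

Call an edge of $G[W]$ {\em $i$-light} if its ends have at most $\gamma n$ common neighbors in $Y_i$, and {\em light} if it is $i$-light for some $i$. An edge of $G[W]$ that is not light is heavy, as we can extend it greedily by one vertex from each $Y_i$. Every edge of $G[Y_i]$ is heavy too: extend it by one vertex from each other $Y_j$, and then by a vertex of $W$.

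Let $xx'$ be $i$-light. Then $d_{Y_i}(x)\le m_i(x')+\gamma n$, so (\ref{mw}) gives
\begin{equation}\label{light}
d_{Y_i}(x)\le(\beta+r\eta+\gamma)n,\qquad m_i(x)\ge\beta n/2,\qquad m(x)-m_i(x)\le2\gamma n.
\end{equation}
Let $X_i^0$ be the set of ends of $i$-light edges, and let $X^0=\bigcup X_i^0$. By (\ref{light}), the sets $X_i^0$ are disjoint. By (\ref{mw}), at most $2\gamma n$ vertices of $Y_i$ miss both $x$ and $x'$. So at most $3\gamma n$ vertices of $Y_i$ are adjacent to both or to neither. On a closed walk of odd length, every vertex of $Y_i$ is adjacent to both ends or to neither end of some edge. As $15\gamma n<|Y_i|$, light edges form no closed walk of length $3$ or $5$.

All edges inside the sets $Y_i$ and $W\setminus X^0$ belong to $G^*$, so $\chi(G-X^0)=O(1)$. By taking $C$ large, we may therefore assume that $|X^0|$ exceeds any given constant.

\begin{claim}\label{exact}
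For every $w\in W$ and every $i$,
$$|Y_i|-2m(w)\ge(2r-3)\eps n+\beta|X^0|/4-2d_W(w).$$
\end{claim}
\begin{pf}{Claim \ref{exact}}
Each vertex misses at most $\rho=(2\beta-\eps)n$ vertices. Put $a_i=\rho-|Y_i|$ and $a=\sum a_i$. Average the number of missed vertices over $Y_i$. Since $G[Y_i]$ has bounded average degree, we get
$$a_i\ge\frac1n\sum_{w\in W}m_i(w)-O(1).$$
By (\ref{light}), it follows that $a\ge\beta|X^0|/2-O(1)$ and $a-a_i\ge-O(1)$. Also $|W|=n-(r-2)\rho+a-|B|$, and so
$$m(w)\le\rho-|W|+d_W(w)=\beta n-(r-1)\eps n-a+|B|+d_W(w).$$
Therefore $|Y_i|-2m(w)\ge(2r-3)\eps n+2a-a_i-2|B|-2d_W(w)$. The claim follows because $|X^0|$ is large.
\end{pf}

Let $X^+$ be the set of vertices incident with at least $\beta|X^0|/8$ light edges. Take a maximal subset of $X^+$ whose light neighborhoods are pairwise disjoint. It has at most $8/\beta$ members, and each vertex of $X^+$ shares a light neighbor with one of them. Two vertices that do so with the same member are not joined by a light edge, as this would close a walk of length $5$. So $X^+$ splits into $O(1)$ sets spanning only edges of $G^*$, and $\chi(G[X^+])=O(1)$.

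Let $X_i=X_i^0\setminus X^+$, and let $L_i$ consist of the light edges inside $X_i$. Then $|X_i|\le|W|\le|Y_i|$ and (i) holds. Part (iii) follows from (\ref{light}) and Claim \ref{exact}, since $d_W(x)\le\beta|X^0|/8+d_{G^*}(x)$ for $x\in X_i$. Finally, suppose that a copy of $F$ in $L_i$ has $s$ common neighbors in $Y_i$. Each of these $|F|+s$ vertices misses at most $2\gamma n$ vertices in the sets $Y_j$ with $j\ne i$. We can thus greedily add $s$ vertices from each such $Y_j$ to obtain $H$. This proves (ii).
\end{pf}

To color the graphs $L_i$ when $F$ is a matching, we need a weighted relative of a theorem of Kierstead, Szemer\'edi and Trotter \cite{KST}. The proof adapts the minimal separator argument of Papasoglu \cite{Pap}.

\begin{lem}\label{weighted}
Let $k\ge0$ be an integer and let $M,R>0$. Let $L$ be a graph with vertex weights $0<w(x)\le R/2^{k+1}$, and give each edge $xx'$ the length $(w(x)+w(x'))/2$. Suppose that every odd cycle has length at least $2R$, and that the sum of $w^k$ over every ball of radius $R$ is at most $M$. Then $\chi(L)$ is bounded in terms of $k$, $M$ and $R$.
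\end{lem}
\begin{pf}{Lemma \ref{weighted}}
We use induction on $k$. If $k=0$, then all degrees are less than $M$. Let $k\ge1$. Among the vertex sets meeting every odd cycle, choose $S$ to minimize $\sum_Sw^{k-1}$. Fix a vertex $v$, let $B_t$ be the closed ball of radius $t$ around $v$, and put
$$\Sigma_t=\{x:|\mathrm{dist}(v,x)-t|\le w(x)/2\}.$$
For $t\in[R/2,3R/4]$ we have $\Sigma_t\subseteq B_R$. Integrating over this interval, we find $t$ in it with $\sum_{\Sigma_t}w^{k-1}\le4M/R$.

Every edge leaving $B_t$ has an end in $\Sigma_t$. Also $L[B_t]$ is bipartite, because all fundamental cycles of a shortest path tree rooted at $v$ have length less than $2R$. Hence $(S\setminus B_t)\cup\Sigma_t$ meets every odd cycle. By the choice of $S$, we get $\sum_{S\cap B_{R/2}}w^{k-1}\le4M/R$. Distances in $L[S]$ are no smaller than in $L$, so $L[S]$ satisfies the hypotheses with $k-1$, $4M/R$ and $R/2$. Finally, $\chi(L)\le\chi(L[S])+2$.
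\end{pf}

The three cases of Theorem \ref{main} separate in the next lemma.

\begin{lem}\label{cases}
Let $L$ be a graph, and let each vertex $x$ have a subset $A_x$ of a finite set $Y$. Suppose that $|\bigcap_{x\in V(F')}A_x|<s$ for every copy $F'$ of $F$ in $L$.

(i) If $F$ is a matching, $|L|\le|Y|$ and $|A_x|\ge|Y|/2$ for all $x$, then $\chi(L)$ is bounded in terms of $F$ and $s$.

For (ii) and (iii), let $\alpha,\gamma\in(0,1)$, and let $n\ge|Y|$ be large in terms of $F$, $s$, $\alpha$ and $\gamma$. Suppose that $|A_x|\le pn$ for every vertex $x$, and that $|A_x\cap A_{x'}|\ge\alpha n$ for every edge $xx'$.

(ii) If $F$ is a star forest, then at most $4|F|/\alpha$ vertices of $L$ have degree $2|F|/\alpha$ or more.

(iii) If $F$ is a tree and $L$ is triangle-free, then $e(L)\le(1+\gamma)\kappa p|L|/\alpha$. Here $\kappa=1$ if $F=P_4$, and $\kappa=|F|$ otherwise.
\end{lem}
\begin{pf}{Lemma \ref{cases}}
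(i) For an edge $e=xx'$, let $p_e=|A_x\cap A_{x'}|/|Y|$. At most $p_e|Y|$ elements lie in neither set. On an odd cycle, each element of $Y$ lies in both sets or in neither set of some edge. So the sum of $p_e$ over any odd cycle is at least $\frac12$.

Let $j\ge0$ be an integer with $2^{-j}\ge2s/|Y|$. If $p_e\ge2^{-j}$, then a random $s$-subset of $Y$ lies in $A_x\cap A_{x'}$ with probability at least $2^{-(j+1)s}$. So a matching of such edges has at most $|F|2^{(j+1)s}$ edges, and these edges have a vertex cover $Z_j$ of size at most $2|F|2^{(j+1)s}$. Let $w(x)$ be the largest of $4s/|Y|$ and the numbers $2^{1-j}$ with $x\in Z_j$. Every edge $e$ has an end of weight at least $p_e$, so every odd cycle has total weight at least $\frac14$. Moreover,
$$\sum_xw(x)^{s+1}\le(4s)^{s+1}+\sum_{j\ge0}2|F|2^{(j+1)s}2^{(1-j)(s+1)}=O(1).$$
Delete the $O(1)$ vertices of weight greater than $2^{-s-5}$, and apply Lemma \ref{weighted} with $k=s+1$ and $R=\frac18$.

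For the other two parts, enlarge $Y$ so that $|Y|=n$. For $y\in Y$, let $L_y$ be the subgraph of $L$ induced by $\{x:y\in A_x\}$.

(ii) Suppose not. Choose $\lceil4|F|/\alpha\rceil$ such vertices and $\lceil2|F|/\alpha\rceil$ edges at each of them. For a chosen vertex, averaging shows that at least $\alpha n/2$ of the graphs $L_y$ contain $|F|$ of its chosen edges. Averaging again, at least $\alpha n/4$ of the graphs $L_y$ do so for $|F|$ chosen vertices. In each of these graphs we greedily find a copy of $F$ made of chosen edges. The number of such copies is bounded independently of $n$. So one copy lies in $s$ of the graphs $L_y$, a contradiction.

(iii) Suppose not, and put $\tau=\alpha\gamma/6$. Obtain $L'_y$ from $L_y$ by repeatedly deleting a vertex $x$ whose current degree is at most $\max\{\kappa,\tau d_L(x)\}$. This deletes at most $\kappa|L_y|+2\tau e(L)$ edges. For a uniformly random $y$, we thus have
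$$\mathbb E\,e(L'_y)\ge\alpha e(L)-\kappa p|L|-2\tau e(L)\ge\tau e(L).$$
Independently of $y$, map $F$ to $L$ at random as follows. Send one edge to a uniformly random oriented edge of $L$. Then add the other vertices one at a time as leaves, sending each to a uniformly random neighbor of the image of its parent.

The first edge lands in $L'_y$ with probability at least $\tau$. Suppose that the map so far is an embedding into $L'_y$, and let $x$ be the image of the next parent. At most $\kappa$ neighbors of $x$ have been used; for $F=P_4$ this holds because $L$ is triangle-free. Since $x$ has more than $\max\{\kappa,\tau d_L(x)\}$ neighbors in $L'_y$, the map remains an embedding into $L'_y$ with probability at least $\tau/(\kappa+1)$. Hence some copy of $F$ lies in $L_y$ for at least $(\tau/(\kappa+1))^{|F|}n\ge s$ elements $y$, a contradiction.
\end{pf}

Coloring greedily after Lemma \ref{cases}(iii) would lose a factor of two. We avoid this with the next theorem and an argument of Kostochka and Stiebitz \cite{KS}.

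\begin{thm}[Johansson; see Molloy \cite{Mol}]\label{molloy}
For fixed $t$, every $K_t$-free graph with maximum degree at most $\Delta$ has list chromatic number $o(\Delta)$ as $\Delta\to\infty$.
\end{thm}

\begin{lem}\label{critical}
Fix $t$ and $\gamma\in(0,1)$, and let $k$ be a large integer. Every $K_t$-free graph that is not $k$-colorable has a nonempty subgraph $J$ with $e(J)\ge(1-\gamma)^2k|J|$.
\end{lem}
\begin{pf}{Lemma \ref{critical}}
Let $J$ be a minimal subgraph that is not $k$-colorable. We may assume that $e(J)\le k|J|$. Then the set $V_0$ of vertices of degree at most $2k/\gamma$ has size at least $(1-\gamma)|J|$. Every nonempty $S\subseteq V_0$ has a vertex with at least $(1-\gamma)k$ neighbors outside $S$. Otherwise a $k$-coloring of $J-S$ leaves at least $\gamma k$ colors for each vertex of $S$, and it extends to $J$ by Theorem \ref{molloy}. Start with $S=V_0$ and remove such vertices one at a time. This counts $(1-\gamma)k|V_0|$ distinct edges.
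\end{pf}

We can now put the pieces together.

\medskip
\begin{pf}{Theorems \ref{main} and \ref{main2}}
We begin with the lower bounds. Since $K_r\subseteq H$, we have $\delta_\chi(H,c)\ge\lambda_r$ for every $c$. The bound in Lemma \ref{hajnal} is increasing in $p$ and equals $\lambda_r$ at $p=\frac12$. If $P_3\subseteq F$, then Lemma \ref{p3} therefore gives $\delta_\chi(H,c)>\lambda_r$. If $P_4\subseteq F$, then Lemma \ref{p4} gives
$$\delta_\chi(H,c)\ge1-\frac1{r-2+\frac{c+1}{2c+1}}=\lambda_r+\frac1{(2r-3)((2r-3)c+r-1)}.$$

For the upper bounds we may enlarge $F$. So assume that $F$ has no isolated vertices, and that it is a matching, a star forest or a tree in the three cases respectively. Fix a small $\gamma>0$. Let $G$ be an $H$-free graph on $n$ vertices with $\delta(G)\ge(\lambda_r+\eps)n$. We may assume that $\chi(G)>C(H,\gamma)$, and we use the notation of Lemma \ref{structure}. For $x\in X_i$, let $A_x$ be the set of neighbors of $x$ in $Y_i$. By Lemma \ref{structure}(ii), these sets satisfy the first hypothesis of Lemma \ref{cases} for every subgraph of $L_i$.

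\textbf{Case (i).} $F$ is a matching.

Take $\eps=0$. Since $G^*$ has no edges, $G[X]$ is the disjoint union of the graphs $L_i$, and $|A_x|\ge|Y_i|/2$ for all $x\in X_i$. By Lemma \ref{cases}(i), $\chi(G[X])$ is bounded in terms of $H$, and hence so is $\chi(G)$.

\medskip
In the other two cases, let $\eps>0$ be small and let $n$ be large in terms of $\eps$. The notation $o(\cdot)$ refers to $\eps\to0$ with $H$ and $\gamma$ fixed. Let $X'$ be the set of $x\in X$ with $d_{G^*}(x)\le\gamma\eps n$. Then $|X\setminus X'|\le2C/(\gamma\eps)$. Since $G$ is $K_{|H|}$-free, Theorem \ref{molloy} gives
$$\chi(G)\le\chi(G[X'])+o(1/\eps).$$
Let $L'_i=L_i[X_i\cap X']$. By Lemma \ref{structure}(iii), the further hypotheses of Lemma \ref{cases} hold for every subgraph of $L'_i$, with
$$p=\beta+2\gamma,\qquad\alpha=(2r-3-2\gamma)\eps.$$

\textbf{Case (ii).} $F$ is a star forest.

By Lemma \ref{cases}(ii), the vertices of $L'_i$ split into two sets, each inducing a subgraph of $L'_i$ with maximum degree $O(1/\eps)$. So $\chi(L'_i)=o(1/\eps)$ by Theorem \ref{molloy}. Taking the product with a $(C+1)$-coloring of $G^*$, we obtain $\chi(G[X'])=o(1/\eps)$ and hence $\chi(G)=o(1/\eps)$. This means that $\delta_\chi(H,c)\le\lambda_r+o(1/c)$.

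\textbf{Case (iii).} $F$ is a tree.

By Lemma \ref{cases}(iii), every subgraph $J$ of $G[X']$ satisfies $e(J)\le((1+\gamma)\kappa p/\alpha+C)|J|$. Lemma \ref{critical} now gives
$$\chi(G)\le\left(\frac{(1+\gamma)(\beta+2\gamma)\kappa}{(1-\gamma)^2(2r-3-2\gamma)}+o(1)\right)\frac1\eps.$$
As $\gamma$ can be arbitrarily small, we conclude that
$$\delta_\chi(H,c)\le\lambda_r+\frac{\kappa+o(1)}{(2r-3)^2c}.$$
This proves Theorem \ref{main}(iii). Since $\kappa=1$ for $F=P_4$, it also proves Theorem \ref{main2}.
\end{pf}

\section{Remarks}
Our constructions apply to more graphs than the joins in Theorem \ref{main}. The graph $G_0$ in Lemma \ref{hajnal} contains no triangle whose three vertices all have $P$ in their neighborhoods. Hence Conjecture \ref{conj} also fails for $K_1\vee P_4$, which has five vertices and seven edges. We do not have a characterization of all graphs that satisfy the conjecture. For a proper subgraph of $F\vee K_{r-2}(s)$, the answer may depend on how the forest is attached to the other vertices.

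Two quantitative questions about the joins remain open. We have not determined the order of the gap in Theorem \ref{main}(ii), even for the wheel $K_{1,2,2}$. In Theorem \ref{main}(iii), we do not know whether $c\,(\delta_\chi(H,c)-\lambda_r)$ converges when $F\ne P_4$.

Among the three classes in Theorem \ref{abgkm}, the slowest possible rate of convergence in Question \ref{q} is now known for the thresholds $\frac{r-2}{r-1}$ and $\lambda_r$. The remaining class, with threshold $\frac{r-3}{r-2}$, contains the odd cycles studied in \cite{YPY}. Our upper bound does not give the rate there, because the extremal graphs need not be close to complete multipartite graphs \cite{KLSWWX}.

\end{document}
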